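# A Sharp Convexity Threshold for Wasserstein Gradient Descent-Ascent in Min-Max Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Wasserstein-2 gradient descent-ascent for zero-sum games whose payoff is displacement $\lambda_1$-concave for one player and displacement $\lambda_2$-convex for the other. Conger, Hoffmann, Mazumdar and Ratliff proved exponential convergence to the Nash equilibrium when $\min\{\lambda_1,\lambda_2\}>0$. We show that, for confined players, the exact condition is $\lambda_1+\lambda_2\ge0$. Under this condition every solution converges exponentially fast, for any coupling strength and any positive amount of diffusion, and without timescale separation. One player may therefore face a nonconvex problem, or both may face merely convex ones. Above the threshold we give an explicit rate that depends on neither the dimension nor the coupling strength. For every pair with $\lambda_1+\lambda_2<0$ we construct a game with a periodic solution. As an application, we find the exact timescale ratio that guarantees convergence in nonconvex–strongly concave games.

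## 1 Introduction

When two populations adapt to each other with opposite goals, each follows a gradient flow, but the pair does not. Such systems describe mixed strategies in continuous games and strategic users responding to a learning algorithm. They may settle at an equilibrium or cycle forever. We determine how much convexity is needed to guarantee the first outcome.

We use the competitive model of [1]. A measure $\rho$ on $\mathbb R^{d_1}$ maximizes, and a measure $\mu$ on $\mathbb R^{d_2}$ minimizes,

$$F(\rho,\mu)=\iint f(z,x)\,d\rho(z)\,d\mu(x)-\mathcal R(\rho)+\mathcal U(\mu),\tag{1.1}$$

where

$$\mathcal R(\rho)=\alpha\mathcal H(\rho)+\tfrac12\int W_1*\rho\,d\rho+\int V_1\,d\rho,\qquad \mathcal U(\mu)=\beta\mathcal H(\mu)+\tfrac12\int W_2*\mu\,d\mu+\int V_2\,d\mu .$$

Here $\alpha,\beta\ge0$ and $\mathcal H(\mu)=\int\mu\log\mu$, with value $+\infty$ if $\mu$ has no density. Wasserstein gradient descent-ascent is the system

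$$\begin{aligned}\partial_t\rho&=\alpha\Delta\rho+\operatorname{div}\Big(\rho\,\nabla\big(V_1+W_1*\rho-\textstyle\int f(\cdot,x)\,d\mu(x)\big)\Big),\\ \partial_t\mu&=\beta\Delta\mu+\operatorname{div}\Big(\mu\,\nabla\big(V_2+W_2*\mu+\textstyle\int f(z,\cdot)\,d\rho(z)\big)\Big).\end{aligned}\tag{1.2}$$

Suppose that $F$ is displacement $\lambda_1$-concave in $\rho$ and displacement $\lambda_2$-convex in $\mu$. By [1, Theorem 3.4], solutions converge to the unique Nash equilibrium at rate $\lambda_c=\min\{\lambda_1,\lambda_2\}$ when $\lambda_c>0$. We replace this condition by $\lambda_1+\lambda_2\ge0$ and prove that no weaker condition on $(\lambda_1,\lambda_2)$ suffices.

In this range the flow need not be a contraction. We work instead with the squared speeds $D_1,D_2$ of the two players, which formally satisfy

$$\tfrac12\tfrac{d}{dt}(D_1+D_2)\le-\lambda_1D_1-\lambda_2D_2,\qquad \tfrac{d}{dt}F=D_1-D_2 .$$

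Adding $c$ times the second relation to the first changes $(\lambda_1,\lambda_2)$ into $(\lambda_1-c,\lambda_2+c)$. Convexity can thus be transferred from one player to the other. When $\lambda_1+\lambda_2=0$ the transfer leaves no dissipation, and we recover some from the diffusion.

### 1.1 Related Literature

**Contractive flows.** Strongly convex-concave payoffs are also treated in [4], together with particle algorithms. The theory has been extended to monotone multispecies systems [2] and to metric spaces [3, 5]; see also [6] for decay rates of monotone flows. The exponential convergence results of [1–5] rely on strong monotonicity, which in our notation is the condition $\lambda_c>0$. In [2], convergence is observed numerically for an almost monotone game with diffusion.

**Mean-field Langevin descent-ascent.** Wang and Chizat [7] asked whether (1.2), with diffusion and $W_i=0$, converges for general payoffs. The equilibrium is locally stable [8–10]. Global convergence is known at high temperature (see [7, 12]), and for timescale ratios that are large in terms of the coupling and the temperature [11]. Mourrat and Pillaud-Vivien [13] showed that it fails in general, using two double wells with $\lambda_1=\lambda_2=-1$. Section 7 borrows their idea of a strong bilinear coupling averaged over one revolution. We use different potentials to reach every pair below the threshold, including pairs where one player's problem is strongly convex, and we obtain exactly periodic solutions.

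**Finite-dimensional saddle dynamics.** Lyapunov functions of the form "squared speed plus a multiple of the payoff" go back to Brayton and Moser [14] and appear in [15]. Seung [16] used one to show that bounded trajectories of Euclidean descent-ascent approach steady states when $\lambda_1+\lambda_2>0$; these need not be Nash equilibria. The functional in Section 5 is the Wasserstein analogue of theirs. We combine it with Polyak–Łojasiewicz inequalities, which alone do not prevent cycling [17].

**Functional inequalities.** Bolley, Gentil and Guillin [18] showed that diffusion and convexity at infinity together yield Wasserstein dissipation for a linear Fokker–Planck equation. Lemma 6.4 adapts their idea, using the form of the remainder in [19]. Lemma 6.1 uses the Gibbs comparison of [20, 21].

### 1.2 Contributions

1. For $\lambda_1+\lambda_2>0$ we prove global exponential convergence to equilibrium, in Wasserstein distance and in duality gap. The rate is explicit and recovers that of [1] when $\lambda_c>0$.
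2. We prove exponential convergence on the critical line $\lambda_1+\lambda_2=0$. This is an effect of diffusion and fails without it.
3. We construct periodic solutions whenever $\lambda_1+\lambda_2<0$.

### 1.3 Paper Structure

Section 2 fixes definitions, Section 3 states the results, and Section 4 gives applications. Sections 5, 6 and 7 treat the cases in which $\lambda_1+\lambda_2$ is positive, zero and negative. Appendix A concerns the Cauchy problem.

## 2 Preliminaries

Let $\mathcal X=\mathcal P_2(\mathbb R^{d_1})\times\mathcal P_2(\mathbb R^{d_2})$, with the complete metric

$$\overline{\mathscr W}\big((\rho,\mu),(\rho',\mu')\big)^2=\mathscr W_2(\rho,\rho')^2+\mathscr W_2(\mu,\mu')^2 .$$

We write $M_2(\mu)=\int|x|^2d\mu$, and $\mathcal D\subset\mathcal X$ for the set where $\mathcal R$ and $\mathcal U$ are finite. Suprema and infima of $F$ are taken over measures for which these functionals are finite.

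An optimal plan $\pi$ from $\mu$ to $\nu$ defines the geodesic $\mu^s=((1-s)x+sy)_\#\pi$. A functional $\mathcal E:\mathcal P_2\to(-\infty,\infty]$ is *$\lambda$-convex* if $s\mapsto\mathcal E(\mu^s)-\frac\lambda2s^2\mathscr W_2(\mu,\nu)^2$ is convex along every geodesic.

**Definition 2.1 (Subgradient).** Let $\mathcal E(\mu)<\infty$. A vector field $\xi\in L^2(\mu)$ belongs to $\partial\mathcal E(\mu)$ if, for every optimal plan $\pi$ starting from $\mu$,

$$\liminf_{s\downarrow0}\frac{\mathcal E(\mu^s)-\mathcal E(\mu)}s\ge\int\xi(x)\cdot(y-x)\,d\pi .$$

For $\lambda$-convex $\mathcal E$ this implies

$$\mathcal E(\nu)-\mathcal E(\mu)\ge\int\xi(x)\cdot(y-x)\,d\pi+\frac\lambda2\mathscr W_2(\mu,\nu)^2.\tag{2.1}$$

We use two standard facts about curves $\mu_t$ of class $AC^2_{loc}$ in $\mathcal P_2$.

**(F1)** [22, Theorem 8.3.1, Propositions 8.4.5 and 8.4.6] The curve has a tangent velocity field $w_t$, with $\partial_t\mu_t+\operatorname{div}(\mu_tw_t)=0$, and $\|w_t\|_{L^2(\mu_t)}$ is its metric speed. For a.e. $t$,

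$$\mathscr W_2\big(\mu_{t+h},(\mathrm{id}+hw_t)_\#\mu_t\big)=o(h).$$

Moreover, under any optimal plans from $\mu_t$ to $\mu_{t+h}$, the law of $(x,(y-x)/h)$ converges in $\mathscr W_2$ to $(\mathrm{id},w_t)_\#\mu_t$ as $h\to0$.

**(F2)** Let $\mathcal E$ be $\lambda$-convex and lower semicontinuous. Suppose $\xi_t\in\partial\mathcal E(\mu_t)$ for a.e. $t$, with $\|\xi_t\|_{L^2(\mu_t)}$ locally square integrable. Then $\mathcal E(\mu_t)$ is locally absolutely continuous, with derivative $\int\xi_t\cdot w_t\,d\mu_t$.

Indeed, by (2.1) the metric slope is at most $\|\xi_t\|_{L^2(\mu_t)}$, and the slope is a strong upper gradient [22, Corollary 2.4.10]. The formula follows from (F1) and (2.1) with $\nu=\mu_{t\pm h}$.

**Definition 2.2 (Solution).** A solution of (1.2) is a continuous curve $\gamma_t=(\rho_t,\mu_t)\in\mathcal X$, $t\ge0$, of class $AC^2_{loc}$ on $(0,\infty)$, whose tangent velocity fields $v_t,w_t$ satisfy, for a.e. $t$,

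$$\gamma_t\in\mathcal D,\qquad -v_t\in\partial\big(-F(\cdot,\mu_t)\big)(\rho_t),\qquad -w_t\in\partial F(\rho_t,\cdot)(\mu_t).$$

A time $t>0$ is *regular* if these relations and (F1) hold there. We set

$$D_1(t)=\|v_t\|_{L^2(\rho_t)}^2,\qquad D_2(t)=\|w_t\|^2_{L^2(\mu_t)},\qquad D=D_1+D_2 .$$

**Definition 2.3 (Nash equilibrium).** The duality gap is

$$\operatorname{Gap}(\rho,\mu)=\sup_{(\rho',\mu')\in\mathcal D}\big[F(\rho',\mu)-F(\rho,\mu')\big]\in[0,\infty].$$

A Nash equilibrium is a point of $\mathcal X$ at which the gap vanishes.

## 3 Main Results

**Remark 3.1 (Cauchy problem).** Definition 2.2 includes all distributional solutions with square integrable forces, and hence the smooth, rapidly decaying solutions considered in [1]. If $f,V_i,W_i$ have bounded Hessians, there is exactly one solution for each initial condition in $\mathcal X$. See Appendix A. We do not address existence beyond that case; our estimates apply to every solution.

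### 3.1 Assumptions

The following three assumptions hold throughout. The constants $\lambda_{f,i}$ and $\lambda_{V,i}$ may have either sign.

**Assumption 1.** $f\in C^2$, $-\nabla_z^2f\succeq\lambda_{f,1}I$, $\nabla_x^2f\succeq\lambda_{f,2}I$, and $|\nabla f(z,x)|\le C(1+|z|+|x|)$ for some $C$.

**Assumption 2.** $V_i\in C^2$ and $\nabla^2V_i\succeq\lambda_{V,i}I$.

**Assumption 3.** $W_i\in C^2$ is even, and $\nabla^2W_i\succeq-\ell_iI$ for some $\ell_i\ge0$.

In [1], $\ell_i=0$. The only requirement here that is absent from [1] is the growth bound on $\nabla f$, which makes the coupling term finite and continuous on $\mathcal X$. Put

$$\lambda_i=\lambda_{f,i}+\lambda_{V,i}-\ell_i .$$

By McCann's convexity criteria [22, Section 9.3], $\mathcal R$ and $\mathcal U$ are $(\lambda_{V,i}-\ell_i)$-convex, $-F(\cdot,\mu)$ is $\lambda_1$-convex, and $F(\rho,\cdot)$ is $\lambda_2$-convex. These functionals are $\mathscr W_2$-lower semicontinuous, and therefore so is the gap.

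The game $f=zx$, $V_i=W_i=0$ shows that some confinement is needed when $\lambda_c\le0$.

**Definition 3.2 (Confinement).** The minimizing player is *confined* if either $\lambda_2>0$, or all of the following hold:

- $\beta>0$;
- for some $k,R>0$, we have $\nabla_x^2(f+V_2)\succeq(k+\ell_2)I$ for all $z$ and all $|x|\ge R$;
- $W_2$ has bounded Hessian, and $\iint W_2(x-x')\,d(\nu-\nu')(x)\,d(\nu-\nu')(x')\ge0$ for all $\nu,\nu'\in\mathcal P_2$.

For the maximizing player, replace $(\lambda_2,\beta,f,V_2,W_2,\ell_2)$ by $(\lambda_1,\alpha,-f,V_1,W_1,\ell_1)$ and exchange $z$ and $x$.

The last condition holds for $W_2=0$ and for Gaussian kernels. If $\lambda_c>0$, both players are automatically confined. Replacing $F$ by $-F$ exchanges the players, so we may always assume $\lambda_1\ge\lambda_2$.

### 3.2 The Threshold

**Theorem 3.3.**

**(a)** *Suppose that both players are confined and $\lambda_1+\lambda_2\ge0$. There is $r>0$, depending only on the game, such that every solution of (1.2) converges to a Nash equilibrium $\gamma_*$, with*

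$$\overline{\mathscr W}(\gamma_t,\gamma_*)=O(e^{-rt}),\qquad\operatorname{Gap}(\gamma_t)=O(e^{-2rt})\qquad\text{as }t\to\infty .$$

*There is no other Nash equilibrium.*

**(b)** *Let $\lambda_1+\lambda_2<0$, $\alpha,\beta>0$ and $d_1,d_2\ge1$ be given. There is a game with these parameters, in which both players are confined, for which (1.2) has a nonconstant periodic solution. One can take $f$ bilinear, $W_1=W_2=0$, and $V_1,V_2$ smooth with bounded Hessians.*

The equality case in (a) needs diffusion. Take $f=2zx$, $W_i=0$ and $V_1=z^2/2$. Let $V_2''\ge-1$, with $V_2=-x^2/2$ near $0$ and $V_2$ uniformly convex at infinity. For $\alpha=\beta=0$, Dirac masses near the origin follow $\dot z=2x-z$, $\dot x=x-2z$, whose orbits are periodic. For every $\beta>0$, all solutions converge.

### 3.3 Explicit Rates

The minimizing player satisfies the *Polyak–Łojasiewicz (PŁ) inequality* with constant $\kappa>0$ if

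$$2\kappa\big(F(\rho,\mu)-\inf F(\rho,\cdot)\big)\le\|\xi\|_{L^2(\mu)}^2\quad\text{for all }(\rho,\mu)\in\mathcal D,\ \xi\in\partial F(\rho,\cdot)(\mu).$$

For the maximizing player one uses $-F(\cdot,\mu)$. By Lemma 6.1, confinement implies this inequality with

$$\kappa=\lambda_2\quad\text{if }\lambda_2>0,\qquad\qquad\kappa=\frac k2\exp\Big(-\frac{(k-2\lambda_2)^2R^2}{2k\beta}\Big)\quad\text{if }\lambda_2\le0.\tag{3.1}$$

**Theorem 3.4.** *Let $\lambda_1\ge\lambda_2$ and $\lambda_1+\lambda_2>0$. Suppose that the minimizing player satisfies the PŁ inequality with constant $\kappa$. Set*

$$r=\kappa+\frac{\lambda_1}2-\sqrt{\frac{\lambda_1^2}4+\kappa(\kappa-\lambda_2)}\ \ge\ \frac{\kappa(\lambda_1+\lambda_2)}{2\kappa+\lambda_1},\qquad C_0=\frac{\lambda_1(\kappa+\lambda_1)}{r\kappa}.$$

*Then every solution converges to a Nash equilibrium $\gamma_*$, and the following hold.*

**(a)** *For every regular time $s$ and all $t\ge s$,*

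$$\overline{\mathscr W}(\gamma_t,\gamma_*)\le\frac{\sqrt{C_0D(s)}}r\,e^{-r(t-s)},\qquad\operatorname{Gap}(\gamma_t)\le\frac{C_0D(s)}{2\min\{\lambda_1,\kappa\}}\,e^{-2r(t-s)} .$$

**(b)** *If $\|\nabla^2_{zx}f\|\le L$, then for all $t\ge0$*

$$\overline{\mathscr W}(\gamma_t,\gamma_*)\le Ce^{-rt}\,\overline{\mathscr W}(\gamma_0,\gamma_*),$$

*where $C$ depends only on $\lambda_1,\lambda_2,\kappa,L$.*

When $\lambda_2>0$, the choice $\kappa=\lambda_2$ gives $r=\lambda_c$, the rate in [1]. The rate is strictly larger whenever $\lambda_1>\lambda_2$ and the PŁ inequality holds with some $\kappa>\lambda_2$.

## 4 Application: Timescale Separation and Distribution Shift

In [1], separated timescales are modeled by letting one player respond instantly. Consider instead a finite ratio $\eta>0$: multiply the right-hand side of the first equation in (1.2) by $\eta$, and replace $v_t$ by $v_t/\eta$ in the inclusion of Definition 2.2.

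**Corollary 4.1.** *For the dynamics with ratio $\eta$, Theorem 3.3 holds with $\lambda_1+\lambda_2$ replaced by $\eta\lambda_1+\lambda_2$. In particular, let $\lambda_1>0>\lambda_2$ and $\alpha,\beta>0$. All solutions of all games with these parameters and confined players converge if and only if*

$$\eta\ge|\lambda_2|/\lambda_1 .$$

*Proof.* The substitution $z=\sqrt\eta\,\tilde z$ turns these dynamics into (1.2) with potentials $f(\sqrt\eta\,\cdot,\cdot)$, $V_1(\sqrt\eta\,\cdot)$ and $W_1(\sqrt\eta\,\cdot)$. It is invertible, changes $F$ by a constant, preserves $\alpha,\beta,\lambda_2$ and confinement, and multiplies $\lambda_1$ by $\eta$. ∎

Unlike [11], this requires one strongly concave player. In return, the ratio is optimal and independent of the coupling strength and the temperature.

For an example of strategic distribution shift as in [1, Section 4], let $d_1=d_2=1$, $W_i=0$ and $\beta=0$. Let $f(z,x)=q(z-x)$, where $q$ is a bounded score, such as a sigmoid, with $|q''|\le\Lambda$ and $\Lambda>0$. The population pays $\alpha\,\mathrm{KL}(\rho\,|\,\mathcal N(z_0,s^2))$ and the algorithm pays $\frac b2|x-x_0|^2$. Then $\lambda_1=\alpha/s^2-\Lambda$ and $\lambda_2=b-\Lambda$.

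The condition $\lambda_c>0$ forces $\alpha>\Lambda s^2$, which the designer of the algorithm cannot control. However, the proof of Lemma 6.1 gives the population a PŁ constant $\alpha s^{-2}e^{-\operatorname{osc}(q)/\alpha}$. By Theorem 3.4, the choice $b\ge2\Lambda$ ensures exponential convergence for every $\alpha>0$.

## 5 Above the Threshold (Proof of Theorem 3.4)

We obtain the inequality for the speeds by comparing a solution with its own time shift, so no smoothness of solutions is needed.

### 5.1 Speed and Payoff

**Lemma 5.1 (Two solutions).** *Any two solutions satisfy, for a.e. $t$,*

$$\frac12\frac d{dt}\overline{\mathscr W}(\gamma_t,\gamma_t')^2\le-\lambda_1\mathscr W_2(\rho_t,\rho_t')^2-\lambda_2\mathscr W_2(\mu_t,\mu_t')^2.\tag{5.1}$$

*Proof.* Let $t$ be regular for both solutions and a point of differentiability of both squared distances. Let $\pi$ be optimal from $\mu_t$ to $\mu'_t$. Pushing $\pi$ forward by $(x+hw_t(x),\,y+hw'_t(y))$ and using (F1) gives

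$$\frac12\frac d{dt}\mathscr W_2(\mu_t,\mu_t')^2\le\int\big(w_t'(y)-w_t(x)\big)\cdot(y-x)\,d\pi.\tag{5.2}$$

Apply (2.1) to $F(\rho_t,\cdot)$ at $\mu_t$ and to $F(\rho'_t,\cdot)$ at $\mu'_t$, and add. The right-hand side of (5.2) is then at most $\Gamma-\lambda_2\mathscr W_2(\mu_t,\mu_t')^2$, where

$$\Gamma=F(\rho_t,\mu_t')+F(\rho_t',\mu_t)-F(\rho_t,\mu_t)-F(\rho_t',\mu_t').$$

The same argument for $-F$ gives

$$\frac12\frac d{dt}\mathscr W_2(\rho_t,\rho_t')^2\le-\Gamma-\lambda_1\mathscr W_2(\rho_t,\rho_t')^2 .$$

Adding the two bounds proves (5.1). ∎

This is the contraction estimate of [1], with the two constants kept separate.

**Proposition 5.2.** *For every solution and all regular times $s<t$,*

$$\tfrac12D(t)+\int_s^t(\lambda_1D_1+\lambda_2D_2)\,d\tau\le\tfrac12D(s),\tag{5.3}$$

$$F(\gamma_t)-F(\gamma_s)=\int_s^t(D_1-D_2)\,d\tau.\tag{5.4}$$

*Proof.* Apply (5.1) with $\gamma'_\tau=\gamma_{\tau+h}$, integrate over $[s,t]$, and divide by $h^2$. By (F1), $h^{-2}\mathscr W_2(\mu_\tau,\mu_{\tau+h})^2\to D_2(\tau)$ as $h\downarrow0$ at each regular time. These quotients are bounded by $h^{-1}\int_\tau^{\tau+h}D_2$, which converges in $L^1(s,t)$. Hence they converge in $L^1(s,t)$ too. The same holds for $\rho$, and (5.3) follows.

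By Assumption 1 and dominated convergence, the coupling term is differentiable along geodesics. Therefore

$$-v_t+\int\nabla_zf\,d\mu_t\in\partial\mathcal R(\rho_t),\qquad-w_t-\int\nabla_xf\,d\rho_t\in\partial\mathcal U(\mu_t).$$

Set $J_1=\iint\nabla_zf\cdot v_t\,d\rho_td\mu_t$ and $J_2=\iint\nabla_xf\cdot w_t\,d\rho_td\mu_t$. By (F2), $\mathcal R(\rho_t)$ and $\mathcal U(\mu_t)$ are locally absolutely continuous, with derivatives $-D_1+J_1$ and $-D_2-J_2$.

The product $\rho_t\otimes\mu_t$ solves the continuity equation with velocity $(v_t,w_t)$. Since $\nabla f$ grows at most linearly, a cutoff argument shows that $\iint f\,d\rho_td\mu_t$ is locally absolutely continuous with derivative $J_1+J_2$. Combining the three derivatives gives (5.4). ∎

### 5.2 The Lyapunov Functional

We state the next result with general constants, so that it also applies in Section 6. Write $c_\pm=\max\{\pm c,0\}$.

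**Proposition 5.3.** *Let the maximizing and minimizing players satisfy PŁ inequalities with constants $\kappa_1$ and $\kappa_2$. Suppose that a solution satisfies (5.3), with $(a_1,a_2)$ in place of $(\lambda_1,\lambda_2)$, for all regular $t>s>t_0$. Let*

$$-\min\{a_2,\kappa_2\}<c<\min\{a_1,\kappa_1\},$$

*and set*

$$r=\min\Big\{\frac{a_1-c}{1+c_-/\kappa_1},\frac{a_2+c}{1+c_+/\kappa_2}\Big\},\qquad C_1=\frac{1+c_-/\kappa_1+c_+/\kappa_2}{1-c_+/\kappa_1-c_-/\kappa_2}.$$

*Then the solution converges to a Nash equilibrium $\gamma_*$. For regular $s>t_0$ and all $t\ge s$,*

$$\overline{\mathscr W}(\gamma_t,\gamma_*)\le\frac{\sqrt{C_1D(s)}}re^{-r(t-s)},\qquad\operatorname{Gap}(\gamma_t)\le\frac{C_1D(s)}{2\min\{\kappa_1,\kappa_2\}}e^{-2r(t-s)}.$$

*Proof.* Let $F_*=\inf_\mu\sup_\rho F(\rho,\mu)$. At regular times, the PŁ inequalities give

$$F(\gamma_t)-\frac{D_2}{2\kappa_2}\le\inf F(\rho_t,\cdot)\le F_*\le\sup F(\cdot,\mu_t)\le F(\gamma_t)+\frac{D_1}{2\kappa_1}.\tag{5.5}$$

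In particular $F_*$ is finite. Define

$$\mathcal L(t)=\tfrac12D(t)+c\,\big(F(\gamma_t)-F_*\big).$$

By (5.5),

$$\Big(1-\frac{c_+}{\kappa_1}\Big)D_1+\Big(1-\frac{c_-}{\kappa_2}\Big)D_2\le2\mathcal L\le\Big(1+\frac{c_-}{\kappa_1}\Big)D_1+\Big(1+\frac{c_+}{\kappa_2}\Big)D_2,\tag{5.6}$$

and all four coefficients are positive. The hypothesis and (5.4) give, for regular $t>s>t_0$,

$$\mathcal L(t)-\mathcal L(s)\le-\int_s^t\big[(a_1-c)D_1+(a_2+c)D_2\big]d\tau\le-2r\int_s^t\mathcal L\,d\tau .$$

So $\mathcal L$ is nonincreasing on these times, and $(1+2r(t-s))\mathcal L(t)\le\mathcal L(s)$. Iterating over finer and finer partitions by regular times gives $\mathcal L(t)\le e^{-2r(t-s)}\mathcal L(s)$. By (5.6),

$$D(t)\le C_1e^{-2r(t-s)}D(s).$$

The curve therefore has finite length after time $s$. It converges to some $\gamma_*\in\mathcal X$, and $\overline{\mathscr W}(\gamma_t,\gamma_*)\le\int_t^\infty\sqrt D$ gives the first estimate.

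At regular times, the second estimate follows from (5.5). Lower semicontinuity of the gap extends it to all $t\ge s$ and shows that $\operatorname{Gap}(\gamma_*)=0$. ∎

**Proof of Theorem 3.4.** (a) We have $\lambda_1>0$. By (2.1) and Young's inequality, the maximizing player satisfies the PŁ inequality with $\kappa_1=\lambda_1$. The number $r$ is the smaller root of

$$P(y)=y^2-(2\kappa+\lambda_1)y+\kappa(\lambda_1+\lambda_2).$$

Since $P(0)>0$ and $P(\lambda_1)=\kappa(\lambda_2-\lambda_1)\le0$, we have $0<r\le\lambda_1$. The equation $P(r)=0$ also gives the stated lower bound on $r$.

Take $c=\lambda_1-r\in[0,\lambda_1)$. Then $P(r)=0$ reads $\lambda_2+c=r(1+c/\kappa)$, so $c>-\lambda_2$. Proposition 5.3 applies with $a_i=\lambda_i$, $\kappa_2=\kappa$ and $t_0=0$. It gives the rate $r$, and $C_1\le C_0$.

(b) Put $\delta(t)=\overline{\mathscr W}(\gamma_t,\gamma_*)^2$ and $E(t)=F(\rho_*,\mu_t)-F(\rho_t,\mu_*)\ge0$. Use (5.2) and its analogue for $\rho$ with the constant curve $\gamma_*$, and apply (2.1) at $\gamma_t$ only. This gives

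$$\tfrac12\delta'\le-E-\tfrac{\lambda_2}2\delta .$$

Hence $\sup_{[0,1]}\delta+\int_0^1E\le C\delta(0)$. Next, by (F2),

$$\frac d{dt}F(\rho_*,\mu_t)=-D_2+\iint w_t\cdot\nabla_xf\,d(\rho_*-\rho_t)\,d\mu_t\le-D_2+L\,\mathscr W_2(\rho_t,\rho_*)\sqrt{D_2}.$$

The analogous bound holds for $-F(\rho_t,\mu_*)$, so $E'\le-\frac12D+\frac{L^2}2\delta$.

Choose $s_0\in(0,\frac12)$ with $E(s_0)\le2\int_0^1E$ and integrate from $s_0$ to $1$. We get $\int_{1/2}^1D\le C\delta(0)$, so $D(s)\le C\delta(0)$ at some regular $s\le1$. Part (a) now covers $t\ge1$, and the bound on $\sup_{[0,1]}\delta$ covers $t\le1$. ∎

## 6 At the Threshold (Proof of Theorem 3.3(a))

We first derive PŁ inequalities and uniform bounds from confinement. We then show that, for large times, diffusion improves the constant $\lambda_2$ in (5.3) by a fixed amount.

### 6.1 Consequences of Confinement

**Lemma 6.1.** *If the minimizing player is confined, the PŁ inequality holds with the constant (3.1), and $F(\rho,\cdot)$ has at most one minimizer for each $\rho$ with $\mathcal R(\rho)<\infty$.*

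*Proof.* If $\lambda_2>0$, both claims follow from (2.1). Suppose $\lambda_2\le0$ and put $b=k/2-\lambda_2$. Define $g(x)=G(|x|)$ by $G(0)=0$ and

$$G'(s)=bs\quad(s\le R),\qquad G'(s)=\big(bR-\tfrac k2(s-R)\big)_+\quad(s\ge R).$$

Then $\nabla g$ is Lipschitz and compactly supported. We have $\nabla^2g=bI$ in $B_R$ and $\nabla^2g\succeq-\frac k2I$ a.e. outside. Hence

$$f(z,\cdot)+V_2+g\ \text{ is }\big(\tfrac k2+\ell_2\big)\text{-convex for every }z.\tag{6.1}$$

Since $b\ge k/2$, we also have $\operatorname{osc}g=bR^2/2+b^2R^2/k\le2b^2R^2/k$.

Fix $(\rho,\mu)\in\mathcal D$, and set

$$U=\int f(z,\cdot)\,d\rho(z)+V_2+W_2*\mu,\qquad\hat\mu=\frac{e^{-U/\beta}}{\int e^{-U/\beta}} .$$

The function $U+g$ is $\frac k2$-convex. The Bakry–Émery criterion and the Holley–Stroock perturbation lemma [23, Corollary 5.7.2 and Proposition 5.1.6] give the logarithmic Sobolev inequality

$$2\kappa\,\beta\,\mathrm{KL}(\mu|\hat\mu)\le\beta^2\int\Big|\nabla\log\frac\mu{\hat\mu}\Big|^2d\mu,\tag{6.2}$$

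with $\kappa$ as in (3.1).

Let $\xi\in\partial F(\rho,\cdot)(\mu)$. For a smooth compactly supported vector field $\zeta$,

$$\frac d{ds}\Big|_{s=0}F\big(\rho,(\mathrm{id}+s\zeta)_\#\mu\big)=\int(\nabla U\cdot\zeta-\beta\operatorname{div}\zeta)\,d\mu.\tag{6.3}$$

By (2.1), applied for both signs of $s$, this derivative has absolute value at most $\|\xi\|_{L^2(\mu)}\|\zeta\|_{L^2(\mu)}$. By the Riesz theorem, $\beta\nabla\mu+\mu\nabla U=\mu\xi'$ for a field $\xi'$ with $\|\xi'\|_{L^2(\mu)}\le\|\xi\|_{L^2(\mu)}$. Thus the right-hand side of (6.2) is at most $\|\xi\|^2_{L^2(\mu)}$.

Finally, for every $\nu$,

$$F(\rho,\nu)-F(\rho,\mu)=\beta\,\mathrm{KL}(\nu|\hat\mu)-\beta\,\mathrm{KL}(\mu|\hat\mu)+\tfrac12\int W_2*(\nu-\mu)\,d(\nu-\mu).$$

The last term is nonnegative, so $F(\rho,\mu)-\inf F(\rho,\cdot)\le\beta\,\mathrm{KL}(\mu|\hat\mu)$. This proves the PŁ inequality.

If $\mu$ is a minimizer, we may take $\xi=0$, and (6.2) gives $\mu=\hat\mu$. The last display then shows that $F(\rho,\nu)>F(\rho,\mu)$ for $\nu\ne\mu$. ∎

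The next argument follows [1, Proposition 7.5].

**Lemma 6.2 (Second moments).** *If both players are confined, there is $K$, depending only on the game, such that every solution satisfies $M_2(\rho_t)+M_2(\mu_t)\le K$ for all large $t$.*

*Proof.* Let $g_i=0$ if $\lambda_i>0$. Otherwise let $g_i$ be the function $g$ constructed above for player $i$. Obtain $\tilde F$ from $F$ by deleting the entropies and replacing $V_i$ by $V_i+g_i$. By (6.1), $\tilde F$ is $\lambda'$-concave in $\rho$ and $\lambda'$-convex in $\mu$ for some $\lambda'>0$.

Use Definition 2.1 along the geodesic $((1-s)\,\mathrm{id})_\#\mu_t$, on which the entropy equals $\mathcal H(\mu_t)-d_2\log(1-s)$. For a.e. $t$ we get

$$\frac12\frac d{dt}M_2(\mu_t)=\int x\cdot w_t\,d\mu_t\le\tilde F(\rho_t,\delta_0)-\tilde F(\gamma_t)-\frac{\lambda'}2M_2(\mu_t)+\beta d_2+\sup_x|x\cdot\nabla g_2|.$$

Add the corresponding bound for $\rho_t$. Then $M=M_2(\rho_t)+M_2(\mu_t)$ satisfies

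$$\tfrac12M'\le\tilde F(\rho_t,\delta_0)-\tilde F(\delta_0,\mu_t)-\tfrac{\lambda'}2M+C .$$

The functional $\tilde F(\delta_0,\cdot)$ is bounded below, because

$$f(0,x)+V_2+g_2\ge\tfrac{\lambda'+\ell_2}2|x|^2-C(1+|x|),\qquad\tfrac12\int W_2*\mu\,d\mu\ge\tfrac12W_2(0)-\tfrac{\ell_2}2M_2(\mu).$$

Likewise $\tilde F(\cdot,\delta_0)$ is bounded above. Hence $M'\le C-\lambda'M$. ∎

**Lemma 6.3 (Density bounds).** *Suppose that both players are confined and $\lambda_2\le0$. There is $A\ge1$, depending only on the game, with the following property. For every solution and all large $t$, the density of $\mu_t$ is positive and locally Hölder continuous on $\mathbb R^{d_2}$, and $A^{-1}\le\mu_t\le A$ on $B_{3R+3}$.*

*Proof.* For $\varphi\in C_c^\infty$ and small $|s|$, the map $\mathrm{id}+s\nabla\varphi$ is optimal. So Definition 2.1 and (6.3), with $\zeta=\pm\nabla\varphi$, show that

$$\partial_t\mu_t=\beta\Delta\mu_t+\operatorname{div}(\mu_t\nabla U_t)$$

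in distributions, where $U_t$ is the potential $U$ associated with $\gamma_t$. Let the bound of Lemma 6.2 hold for $t\ge t_1$. For such $t$, the drift $\nabla U_t$ is bounded on each ball by a constant depending only on the ball and the game.

Probability solutions of such an equation, with locally bounded drift, have locally Hölder densities and satisfy the parabolic Harnack inequality ([24, Chapters 6 and 8], [25]). Thus, for each ball $B$,

$$\sup_B\mu_t\le C_B\inf_B\mu_{t+1}\qquad(t\ge t_1+1),$$

where $C_B$ depends only on $B$ and the game.

Take any ball $B$ centered at the origin with radius at least $\sqrt{2K}$. Then $\frac12\le\mu_t(B)\le1$ for $t\ge t_1$. Applying the Harnack inequality at times $t-1$ and $t$ gives

$$\frac1{2C_B|B|}\le\mu_t\le\frac{C_B}{|B|}\quad\text{on }B,\qquad t\ge t_1+2 .$$

Since $B$ can be arbitrarily large, the lemma follows. ∎

### 6.2 An Improved Tangent Inequality

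Let $\Theta(s)=s-\log(1+s)$ for $s>-1$, so that $\Theta'(s)=s/(1+s)$ and $\Theta''(s)=(1+s)^{-2}$. This function is convex, nonnegative, and increasing on $[0,\infty)$. It satisfies $\Theta(s)\ge\Theta(|s|)$, and $\Theta(bs)\le b^2\Theta(s)$ for $b\ge1$, $s\ge0$.

We also use Caffarelli's regularity theorem in the whole space [26]: the optimal map between two everywhere positive, locally Hölder probability densities on $\mathbb R^d$ is a $C^1$ diffeomorphism.

**Lemma 6.4.** *Let the minimizing player be confined, with $\lambda_2\le0$. Let $(\rho,\mu),(\rho,\nu)\in\mathcal D$, where $\mu,\nu$ have positive, locally Hölder densities and $A^{-1}\le\mu\le A$ on $B_{3R+3}$. Let $\mathrm{id}+u$ be the optimal map from $\mu$ to $\nu$. Then, for every $\xi\in\partial F(\rho,\cdot)(\mu)$,*

$$F(\rho,\nu)-F(\rho,\mu)\ge\int\xi\cdot u\,d\mu+\frac{\lambda_2}2\mathscr W_2(\mu,\nu)^2+2\varepsilon\int\Theta(|u|)\,d\mu,$$

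*where $2\varepsilon=\min\{\beta,k\}/\big(1+A^2(2R+3)^2\big)$.*

*Proof.* For a function $\phi$ on $[0,1]$, write

$$\delta_s\phi=\phi(1)-\phi(0)-\frac{\phi(s)-\phi(0)}s .$$

If $\phi$ is convex and $C^2$, then $\delta_s\phi\ge0$ and $\delta_s\phi\to\int_0^1(1-\tau)\phi''(\tau)\,d\tau$ as $s\downarrow0$.

Let $\mu^s=(\mathrm{id}+su)_\#\mu$. Every term of $F(\rho,\mu^s)$ is finite. We bound $\liminf_{s\downarrow0}\delta_s$ from below for each term, using Fatou's lemma.

*Entropy.* We have $\mathcal H(\mu^s)=\mathcal H(\mu)-\int\sum_j\log(1+se_j)\,d\mu$, where $e_j>-1$ are the eigenvalues of the symmetric matrix $\nabla u$. The contribution is at least

$$\beta\int\sum_j\Theta(e_j)\,d\mu\ge\beta\int\Theta(\|\nabla u\|)\,d\mu ,$$

where $\|\cdot\|$ is the operator norm.

*Potentials.* The function $\tau\mapsto(f(z,\cdot)+V_2)(x+\tau u)-\frac{\lambda_2+\ell_2}2\tau^2|u|^2$ is convex. Its second derivative is at least $k|u|^2$ when $|x|\ge R+1$ and $\tau|u|\le1$. Also $\int_0^{\min\{y,1\}}(y-s)\,ds\ge\Theta(y)$ for $y\ge0$, as one sees by differentiating in $y$. The contribution is therefore at least

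$$\frac{\lambda_2+\ell_2}2\mathscr W_2(\mu,\nu)^2+k\int_{|x|\ge R+1}\Theta(|u|)\,d\mu .$$

*Interaction.* This term is $(-\ell_2)$-convex, so it contributes at least $-\frac{\ell_2}2\mathscr W_2(\mu,\nu)^2$.

Adding these bounds and using Definition 2.1, we obtain

$$F(\rho,\nu)-F(\rho,\mu)-\int\xi\cdot u\,d\mu\ge\frac{\lambda_2}2\mathscr W_2(\mu,\nu)^2+\min\{\beta,k\}\,J,$$

where

$$J=\int\Theta(\|\nabla u\|)\,d\mu+\int_{|x|\ge R+1}\Theta(|u|)\,d\mu .$$

Fix a vector $e$ of length $2R+2$. For $x\in B_{R+1}$, the segment $[x,x+e]$ lies in $B_{3R+3}$ and ends outside $B_{R+1}$. Moreover,

$$|u(x)|\le|u(x+e)|+|e|\int_0^1\|\nabla u(x+se)\|\,ds .$$

Jensen's inequality and the scaling property of $\Theta$ give

$$\Theta(|u(x)|)\le(2R+3)^2\Big[\Theta(|u(x+e)|)+\int_0^1\Theta(\|\nabla u(x+se)\|)\,ds\Big].$$

Integrate over $B_{R+1}$ with respect to Lebesgue measure and use both bounds on $\mu$. This yields $\int_{B_{R+1}}\Theta(|u|)\,d\mu\le A^2(2R+3)^2J$. Hence $\int\Theta(|u|)\,d\mu\le(1+A^2(2R+3)^2)J$, which proves the lemma. ∎

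**Proof of Theorem 3.3(a).** If $(\rho,\mu)$ and $(\rho',\mu')$ are Nash equilibria, then

$$F(\rho,\mu)\le F(\rho,\mu')\le F(\rho',\mu')\le F(\rho',\mu)\le F(\rho,\mu).$$

So $\mu'$ minimizes $F(\rho,\cdot)$ and $\rho'$ maximizes $F(\cdot,\mu)$. By Lemma 6.1, applied to each player, the two equilibria coincide.

Assume $\lambda_1\ge\lambda_2$. If $\lambda_1+\lambda_2>0$, convergence follows from Theorem 3.4 and Lemma 6.1. It remains to treat $\lambda_1=-\lambda_2\ge0$.

Let the conclusions of Lemma 6.3 hold for $t\ge t_0$. For $\tau>t_0$ and $h>0$, let $\mathrm{id}+u_{\tau,h}$ be the optimal map from $\mu_\tau$ to $\mu_{\tau+h}$. Repeat the proof of Lemma 5.1 with $\gamma'_\tau=\gamma_{\tau+h}$, using Lemma 6.4 instead of (2.1) at $\mu_\tau$. The right-hand side of (5.1) gains the term $-2\varepsilon\int\Theta(|u_{\tau,h}|)\,d\mu_\tau$.

For regular $\tau$, (F1) shows that the law of $|u_{\tau,h}|/h$ under $\mu_\tau$ converges to that of $|w_\tau|$. For all $y\ge0$ and $N>0$,

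$$h^{-2}\Theta(hy)\ge\frac{\min\{y,N\}^2}{2(1+hN)^2}.$$

Letting $h\downarrow0$ and then $N\to\infty$, we find

$$\liminf_{h\downarrow0}h^{-2}\int\Theta(|u_{\tau,h}|)\,d\mu_\tau\ge\tfrac12D_2(\tau).$$

Now pass to the limit as in Proposition 5.2, using Fatou's lemma for the new term. This proves (5.3) for regular $t>s>t_0$, with constants $a_1=\lambda_1$ and $a_2=-\lambda_1+\varepsilon$.

By Lemma 6.1, both players satisfy PŁ inequalities, and $\kappa_1\ge\lambda_1$. Thus $c=\lambda_1-\frac12\min\{\varepsilon,\kappa_2\}$ is admissible in Proposition 5.3. The resulting rate depends only on $\lambda_1,\varepsilon,\kappa_1,\kappa_2$, and hence only on the game. ∎

## 7 Below the Threshold (Proof of Theorem 3.3(b))

We begin with $d_1=d_2=1$, $W_i=0$ and $f=\omega zx$. For large $\omega$, the pair of means rotates rapidly. We choose potentials with curvature $\lambda_i$ except at stiff walls, which the orbit only grazes. Over one revolution, the walls keep each measure concentrated but do little to damp the rotation.

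Write $\langle\cdot\rangle$ for the average over $\theta\in[0,2\pi]$.

**Lemma 7.1 (The potentials).** *Let $\lambda_1+\lambda_2<0$. There are smooth even functions $V_i$, with $V_i''$ bounded, $V_i''\ge\lambda_i$ on $\mathbb R$ and $V_i''\ge1$ outside $[-1,1]$, such that:*

*(i) $\langle V_i''(y+a\cos\theta)\rangle\ge1$ for all $y\in\mathbb R$ and $a\ge1$;*

*(ii) the function $Q(a)=\langle(V_1'+V_2')(a\cos\theta)\cos\theta\rangle$ satisfies $Q(1)<0<Q(\bar a)$ for some $\bar a>1$.*

*Proof.* Let $\theta_0\in(0,\pi/4)$. Choose a smooth even $\chi:\mathbb R\to[0,1]$ with $\chi(s)=0$ for $|s|\le\cos2\theta_0$ and $\chi(s)=1$ for $|s|\ge\cos\theta_0$. Let $V_i$ be even, with

$$V_i''=\lambda_i+\theta_0^{-2}\chi .$$

Let $a\ge1$. If $y\ge0$, then $\chi(y+a\cos\theta)=1$ for $|\theta|\le\theta_0$. If $y\le0$, the same holds for $|\theta-\pi|\le\theta_0$. So the average in (i) is at least $\lambda_i+1/(\pi\theta_0)$. For small $\theta_0$, this number and $\lambda_i+\theta_0^{-2}$ are both at least $1$.

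Integration by parts gives $Q(a)=a\langle(V_1''+V_2'')(a\cos\theta)\sin^2\theta\rangle$. Hence

$$Q(1)\le\frac{\lambda_1+\lambda_2}2+\frac2{\theta_0^2}\cdot\frac4{2\pi}\int_0^{2\theta_0}\theta^2d\theta\le\frac{\lambda_1+\lambda_2}2+4\theta_0,$$

which is negative for small $\theta_0$. Finally, $Q(a)/a\to\frac12(\lambda_1+\lambda_2)+\theta_0^{-2}>0$ as $a\to\infty$. ∎

Let $\Lambda=\max_i\|V_i''\|_\infty$, and fix $\delta\in(0,1)$ with $\Lambda\delta<\min\{-Q(1),Q(\bar a)\}$.

**Proposition 7.2.** *If $\alpha+\beta\le\delta^2/2$ and $\omega$ is large enough, then (1.2) has a nonconstant periodic solution.*

*Proof.* By Proposition A.1, solutions are the marginal laws of

$$dZ=\big(\omega m_2-V_1'(Z)\big)dt+\sqrt{2\alpha}\,dB^1,\qquad dX=\big(-\omega m_1-V_2'(X)\big)dt+\sqrt{2\beta}\,dB^2,$$

where $m=(\mathbb EZ,\mathbb EX)$. Put $Y=(Z,X)-m$, $\sigma^2=\mathbb E|Y|^2$ and $p_i=\mathbb EV_i'(m_i+Y_i)$. Then

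$$\dot m=\omega(m_2,-m_1)-p,\qquad\big|p-(V_1'(m_1),V_2'(m_2))\big|\le\Lambda\sigma.\tag{7.1}$$

The drift of $Y_i$ is $p_i-V_i'(m_i+Y_i)$, which does not contain $\omega$. Since $\mathbb EY=0$, Itô's formula gives

$$\frac d{dt}\sigma^2=2(\alpha+\beta)-2\sum_i\mathbb E\big[Y_i\big(V_i'(m_i+Y_i)-V_i'(m_i)\big)\big].\tag{7.2}$$

Let $\mathcal S$ be the set of triples $(a,\nu_1,\nu_2)$, where $a\in[1,\bar a]$ and the $\nu_i$ are centered probability measures with $M_2(\nu_1)+M_2(\nu_2)\le\delta^2$. To such a triple we associate the solution with $m(0)=(a,0)$ and $Y_i(0)\sim\nu_i$. Put $T=2\pi/\omega$. All error terms below are uniform over $\mathcal S$ as $T\to0$.

*Step 1: the return map.* The terms containing $\omega$ cancel in $\frac d{dt}\mathbb E(Z^2+X^2)$. By Grönwall's lemma, $|m|$, $\sigma$ and $|p|$ are $O(1)$ on $[0,2T]$. On this interval, therefore,

$$|m(t)|=a+O(T),\qquad\|Y(t)-Y(0)\|_{L^2}=O(\sqrt T).$$

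Write $m=|m|(\cos\vartheta,-\sin\vartheta)$ with $\vartheta(0)=0$. By (7.1), $\dot\vartheta=\omega+O(1)$, and so

$$m(t)=a(\cos\omega t,-\sin\omega t)+O(T).\tag{7.3}$$

There is a unique $\tau\in[0,2T]$ with $\vartheta(\tau)=2\pi$, and $\tau=T+O(T^2)$. Define

$$\Pi(a,\nu_1,\nu_2)=\big(|m(\tau)|,\ \operatorname{Law}Y_1(\tau),\ \operatorname{Law}Y_2(\tau)\big).$$

*Step 2: $\Pi$ maps $\mathcal S$ into itself.* In (7.2), replace $Y(t)$ by $Y(0)$ and $m(t)$ by the circular motion in (7.3). Since $V_i'$ is Lipschitz, the error is $O(\sqrt T)$. By Lemma 7.1(i),

$$\big\langle y\big(V_i'(y+a\cos\theta)-V_i'(a\cos\theta)\big)\big\rangle\ge y^2\qquad\text{for all }y\in\mathbb R .$$

Integrating (7.2) over $[0,\tau]$ gives, for small $T$,

$$\sigma(\tau)^2\le(1-2T)\sigma(0)^2+T\delta^2+O(T^{3/2})\le\delta^2-T\delta^2+O(T^{3/2})\le\delta^2 .$$

Next, $\frac d{dt}|m|=-p\cdot m/|m|$ and $\sigma(t)\le\delta+O(\sqrt T)$. By (7.1) and (7.3),

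$$\big|\,|m(\tau)|-a+TQ(a)\big|\le T\Lambda\delta+O(T^{3/2}).$$

By the choice of $\delta$ and the continuity of $Q$, there is $\varepsilon_0>0$ such that, for all small $T$, we have $|m(\tau)|>a$ when $a\le1+\varepsilon_0$ and $|m(\tau)|<a$ when $a\ge\bar a-\varepsilon_0$. In every case $|m(\tau)|-a=O(T)$. Thus $|m(\tau)|\in[1,\bar a]$ for small $T$.

*Step 3: a fixed point.* Fix such a $T$. The set $\mathcal S$ is convex. By the second moment bound, it is compact for the narrow topology, and narrow convergence on it coincides with $\mathscr W_1$ convergence.

Synchronous coupling and Grönwall's lemma show that the solution depends continuously on its initial condition in $\mathscr W_1$, uniformly on $[0,2T]$. Since $\dot\vartheta\ge\omega/2$, the return time $\tau$ is continuous too. Hence $\Pi$ is continuous, and the Schauder–Tychonoff theorem gives a fixed point.

The corresponding solution satisfies $\gamma_\tau=\gamma_0$, so it is periodic by uniqueness. It is not constant, because $m$ winds around the origin. ∎

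**Proof of Theorem 3.3(b).** Given $\alpha,\beta>0$, choose $s$ so large that $(\alpha+\beta)/s^2\le\delta^2/2$. Apply Proposition 7.2 with diffusion coefficients $\alpha/s^2$ and $\beta/s^2$. The process $(sZ,sX)$ solves the system with coefficients $\alpha,\beta$, the same $f$, and potentials $s^2V_i(\cdot/s)$. These potentials have the same curvature bounds as $V_i$ and are uniformly convex outside $[-s,s]$. So both players are confined.

In higher dimensions, add to $V_i$ a quadratic of curvature $\max\{\lambda_i,1\}$ in the remaining coordinates. Then take the product of the periodic solution with the corresponding stationary Gaussians. ∎

## Appendix A: The Cauchy Problem

**Proposition A.1.** *There is at most one solution for each initial condition. Moreover:*

*(i) A distributional solution $\gamma\in C([0,\infty);\mathcal X)$ of (1.2) is a solution in the sense of Definition 2.2 if*

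$$\beta^2\int\frac{|\nabla\mu_t|^2}{\mu_t}+\int|\nabla V_2|^2d\mu_t+\iint|\nabla W_2(x-x')|^2d\mu_t\,d\mu_t$$

*and its counterpart for $\rho_t$ are locally integrable on $(0,\infty)$. The first term is omitted when $\beta=0$.*

*(ii) If $f,V_i,W_i$ have bounded Hessians, a solution exists for every $\gamma_0\in\mathcal X$. It is given by the marginal laws of the McKean–Vlasov SDE associated with (1.2).*

*Proof.* Uniqueness follows from Lemma 5.1 and continuity at $t=0$.

(i) The curve $\mu_t$ solves the continuity equation with velocity

$$\hat w_t=-\beta\frac{\nabla\mu_t}{\mu_t}-\nabla V_2-\nabla W_2*\mu_t-\int\nabla_xf\,d\rho_t ,$$

whose $L^2(\mu_t)$ norm is locally square integrable. By [22, Theorem 8.3.1] the curve is $AC^2_{loc}$. Its tangent velocity $w_t$ is the orthogonal projection of $\hat w_t$ onto the tangent space.

For a.e. $t$, we have $\mathcal U(\mu_t)<\infty$. For the entropy this follows from the Gaussian logarithmic Sobolev inequality. For the other terms it follows from $V_2(x)\le V_2(0)+x\cdot\nabla V_2(x)+C|x|^2$ and the same bound for $W_2$.

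When $\beta>0$, the field $\nabla\mu_t/\mu_t$ is a subgradient of $\mathcal H$ [22, Theorem 10.4.6]. Integrating the pointwise tangent inequalities for $f$, $V_2$ and $W_2$ then gives $-\hat w_t\in\partial F(\rho_t,\cdot)(\mu_t)$.

The barycentric projection of an optimal plan, minus the identity, is tangent [22, Section 8.5 and Theorem 12.4.4]. So replacing $\hat w_t$ by $w_t$ does not change the integral in Definition 2.1. The argument for $\rho_t$ is the same.

(ii) The drifts are Lipschitz in the state and, for $\mathscr W_2$, in the law. Hence the SDE has a unique solution with locally bounded second moments [27, Theorem 4.21]. By Itô's formula, its marginals solve (1.2) in distributions. Only the Fisher information in (i) remains to be checked.

Let $\beta>0$ and let $b_t$ be the drift of $X_t$, which is square integrable. Girsanov's theorem gives

$$\mathrm{KL}\big(\mu_t\,|\,\mu_0*\mathcal N(0,2\beta tI)\big)\le\frac1{4\beta}\int_0^t\mathbb E|b_s|^2ds<\infty .$$

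The reference measure has a bounded density, so $\mathcal H(\mu_t)<\infty$ for $t>0$. A probability solution of a Fokker–Planck equation with constant nondegenerate diffusion, finite initial entropy, bounded second moments and drift in $L^2(d\mu_t\,dt)$ has time-integrable Fisher information [24, Theorem 7.4.1]. Applying this from any positive time, and likewise to $\rho_t$, completes the proof. ∎

## References

1. L. Conger, F. Hoffmann, E. Mazumdar, L. J. Ratliff. Coupled Wasserstein gradient flows for min-max and cooperative games. arXiv:2411.07403.
2. L. Conger, F. Hoffmann, E. Mazumdar, L. J. Ratliff. Monotone multispecies flows. arXiv:2506.22947.
3. L. Conger, F. Hoffmann, G. Savaré. Dissipative evolutions in metric spaces. arXiv:2609.20998.
4. Y. Cai, S. Mitra, X. Wang, A. Wibisono. On the convergence of min-max Langevin dynamics and algorithm. COLT, 2025.
5. N. Isobe, S. Shimoyama. On gradient descent-ascent flows in metric spaces. arXiv:2506.20258.
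6. R. I. Boţ, A. Domínguez Corella, T. M. Lê. Decay rates for monotone operator flows in the space of probability measures. arXiv:2611.14078.
7. G. Wang, L. Chizat. Open problem: Convergence of single-timescale mean-field Langevin descent-ascent for two-player zero-sum games. COLT, 2024.
8. G. Seo, M. Shin, P. Monmarché, B. Choi. Local exponential stability of mean-field Langevin descent-ascent and associated particle system. arXiv:2602.01564.
9. G. Wang, L. Chizat. Local convergence of mean-field Langevin dynamics: from gradient flows to linearly monotone games. arXiv:2602.11999.
10. J. An, L. Wang. Local algebraic stability of Wasserstein gradient descent-ascent and mean field Langevin dynamics without spectral gap. arXiv:2610.35528.
11. Y. Lu. Two-scale gradient descent ascent dynamics finds mixed Nash equilibria of continuous games: a mean-field perspective. ICML, 2023.
12. J. An, J. Lu. Convergence of two-timescale gradient descent ascent dynamics: finite-dimensional and mean-field perspectives. arXiv:2501.17122.
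13. J.-C. Mourrat, L. Pillaud-Vivien. Oscillating solutions to the mean-field Langevin descent-ascent flow. arXiv:2604.11134.
14. R. K. Brayton, J. K. Moser. A theory of nonlinear networks. I. *Quart. Appl. Math.* 22 (1964), 1–33.
15. H. S. Seung, T. J. Richardson, J. C. Lagarias, J. J. Hopfield. Minimax and Hamiltonian dynamics of excitatory-inhibitory networks. NIPS, 1997.
16. H. S. Seung. Convergence of gradient descent-ascent analyzed as a Newtonian dynamical system with dissipation. arXiv:1903.02536.
17. J.-C. Mourrat. PL conditions do not guarantee convergence of gradient descent-ascent dynamics. arXiv:2602.16517.
18. F. Bolley, I. Gentil, A. Guillin. Convergence to equilibrium in Wasserstein distance for Fokker–Planck equations. *J. Funct. Anal.* 263 (2012).
19. D. Cordero-Erausquin. Transport inequalities for log-concave measures, quantitative forms, and applications. *Canad. J. Math.* 69 (2017).
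20. L. Chizat. Mean-field Langevin dynamics: exponential convergence and annealing. *Trans. Mach. Learn. Res.*, 2022.
21. A. Nitanda, D. Wu, T. Suzuki. Convex analysis of the mean field Langevin dynamics. AISTATS, 2022.
22. L. Ambrosio, N. Gigli, G. Savaré. *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed. Birkhäuser, 2008.
23. D. Bakry, I. Gentil, M. Ledoux. *Analysis and Geometry of Markov Diffusion Operators*. Springer, 2014.
24. V. I. Bogachev, N. V. Krylov, M. Röckner, S. V. Shaposhnikov. *Fokker–Planck–Kolmogorov Equations*. AMS, 2015.
25. D. G. Aronson, J. Serrin. Local behavior of solutions of quasilinear parabolic equations. *Arch. Rational Mech. Anal.* 25 (1967).
26. D. Cordero-Erausquin, A. Figalli. Regularity of monotone transport maps between unbounded domains. *Discrete Contin. Dyn. Syst.* 39 (2019).
27. R. Carmona, F. Delarue. *Probabilistic Theory of Mean Field Games with Applications I*. Springer, 2018.
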